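# Sums of element orders in non-cyclic finite groups: the exact bound for every order and the optimal rate of decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\psi(G)$ be the sum of the orders of the elements of a finite group $G$. Herzog, Longobardi and Maj showed that a non-cyclic group of order $n$ satisfies $\psi(G)\le\frac7{11}\psi(C_n)$. For every $n$, we find the maximum of $\psi$ on the non-cyclic groups of order $n$ and all groups attaining it. For groups with no cyclic subgroup of index less than $k$, we prove that the best constant in place of $\frac7{11}$ is $(6e^\gamma\pi^{-2}\log\log k+o(1))/k$. Finally, we study the whole set of ratios $\psi(G)/\psi(C_{|G|})$, which was known in the interval $[\frac13,1]$. Its closure consists of rational numbers and is homeomorphic to $\omega^\omega+1$.

## 1. Introduction

All groups in this paper are finite. We write $\psi(G)=\sum_{x\in G}o(x)$ and $\psi(n)=\psi(C_n)$, where $C_n$ is cyclic of order $n$, and we put $\psi'(G)=\psi(G)/\psi(|G|)$. The largest power of a prime $p$ dividing $n$ is denoted by $n_p$.

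H. Amiri, Jafarian Amiri and Isaacs [1] showed that $\psi'(G)<1$ when $G$ is non-cyclic, and Herzog, Longobardi and Maj [10] improved this to $\psi'(G)\le\frac7{11}$. The latter authors then found the best constants in terms of the least prime divisor $q$ of $n=|G|$, and in terms of $n_q$ [11, 12, 13]. The second largest value of $\psi$ for a fixed order $n$ has been studied for nilpotent groups [16], for $q^2\mid n$ [17, 23], for square-free $n$ [18] and for $n\equiv2\pmod4$ [11]. M. Amiri [2, Theorem 1.3 and Corollary 1.6] treats groups with a non-cyclic Sylow subgroup by means of order-dividing bijections. In another direction, Iorio and Trombetti [14] listed the groups with $\psi'(G)\ge\frac{31}{77}$, and Pálfy and Simonyi [20] listed those with $\psi'(G)\ge\frac13$.

We first solve the extremal problem for every $n$. Two families of groups occur. For a prime $p$ and $a\ge2$, put
$$\mu(p^a)=\frac{p^{2a}+p^3-p^2+1}{p^{2a+1}+1}\quad(p^a\ne8),\qquad \mu(8)=\frac{27}{43}.$$
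Let $\mathcal E(8)=\{Q_8\}$. For $p^a\neq8$, let $\mathcal E(p^a)$ consist of $C_{p^{a-1}}\times C_p$ and, when $a\ge3$, also of
$$M_{p^a}=\langle x,y\mid x^{p^{a-1}}=y^p=1,\ x^y=x^{1+p^{a-2}}\rangle .$$
For primes $r,p$ with $r\mid p-1$ and for $a,b\ge1$, let $F(r^a,p^b)=C_{p^b}\rtimes C_{r^a}$, where a generator of $C_{r^a}$ induces an automorphism of order $r$. Put
$$\beta(r^a,p^b)=1-\Big(1-\frac{\psi(r^{a-1})}{\psi(r^a)}\Big)\Big(1-\frac{p^b}{\psi(p^b)}\Big).$$

**Theorem 1.** *Let $G$ be a non-cyclic group of order $n$, and let $B(n)$ be the largest of the following numbers:*

- *$\mu(n_s)$, where $s$ is the least prime with $s^2\mid n$, if there is one;*
- *$\beta(n_r,n_p)$, where $r,p$ are prime divisors of $n$ with $r\mid p-1$.*

*Then $B(n)\le\frac7{11}$ and*
$$\psi(G)\le B(n)\,\psi(C_n).$$
*Equality holds here if and only if one of the following holds:*

1. *$B(n)=\mu(n_s)$ and $G\cong P\times C_{n/n_s}$ with $P\in\mathcal E(n_s)$;*
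2. *$B(n)=\beta(n_r,n_p)$ and $G\cong F(n_r,n_p)\times C_{n/(n_rn_p)}$ for some $r,p$ as above.*

Thus the bound is attained for every order of a non-cyclic group. For groups with a non-cyclic Sylow subgroup, the inequality can also be derived from the statements in [2]. Our proof is direct and does not use them.

**Corollary 2.** *Let $n=2m$ with $m>1$ odd. Then*
$$B(n)=\frac13+\frac23\max_{p\mid m}\frac{n_p}{\psi(n_p)}.$$

This corrects a result of [11] (see [13, Theorem 5]), according to which the least $n_p$ is always optimal. For $n=2\cdot23\cdot25$, with $D_{2l}$ dihedral of order $2l$, we have
$$\psi(D_{50}\times C_{23})=289497>288113=\psi(D_{46}\times C_{25}).$$

Next we ask how the constant $\frac7{11}$ improves as $G$ gets further from being cyclic. Let $i(G)$ be the least index of a cyclic subgroup of $G$.

**Theorem 3.** *Let $G$ have order $n$ and let $k=i(G)\ge2$. Let $p_1,\dots,p_t$ be the first $t$ primes, with $t$ maximal subject to $p_1\cdots p_t\le k(k-1)$. Then*
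$$\frac1{k^2}\,\psi(C_n)<\psi(G)<\frac1k\prod_{j=1}^t\Big(1+\frac1{p_j}\Big)\psi(C_n).$$

Put $c(k)=\sup\{\psi'(G): i(G)\ge k\}$. The main theorem of [10] says that $c(2)=\frac7{11}$. We do not obtain a closed formula for each $c(k)$, but we determine $kc(k)$ up to an error tending to zero. Let $\gamma$ be Euler's constant and let $\kappa=6e^\gamma/\pi^2=1.0827\ldots$.

**Theorem 4.** *As $k\to\infty$,*
$$c(k)=\frac{\kappa\log\log k+o(1)}{k}.$$

The classification of finite simple groups is used only for the error term in the upper bound of Theorem 4. Without it, Theorem 3 gives $O(1)$ in place of $o(1)$.

Theorem 3 also gives access to the set $\Psi$ of all values of $\psi'$, throughout $(0,1]$.

**Theorem 5.** *The closure $\overline\Psi$ consists of rational numbers and is homeomorphic to the ordinal $\omega^\omega+1$. In particular, $\Psi$ is nowhere dense.*

**Corollary 6.** *For every non-empty class $\mathcal X$ of finite groups, $\sup_{G\in\mathcal X}\psi'(G)$ is rational.*

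Known instances are the constants $\frac{13}{21}$, $\frac{31}{77}$ and $\frac{211}{1617}$ for non-nilpotent, non-supersolvable and non-solvable groups [24, 4, 3].

Theorem 5 is modelled on Joseph's three conjectures about commuting probabilities, proved by Eberhard [8] and Browning [5]. These say that the limit points are rational, that no strictly increasing sequence of values exists, and that the set of values becomes closed when $0$ is added. For $\psi'$ the last two statements fail.

**Proposition 7.** *The set $\Psi$ contains a strictly increasing infinite sequence, and $\frac12\in\overline\Psi\setminus\Psi$.*

## 2. Preliminary results

For a non-empty subset $X$ of a group, let $\psi(X)=\sum_{x\in X}o(x)$ and $\lambda(X)=\psi(X)/|X|$. For a positive integer $n$ put
$$\lambda(n)=\frac{\psi(n)}n,\qquad\delta(n)=\frac{\psi(n)}{n^2},\qquad\rho(n)=\prod_{p\mid n}\Big(1+\frac1p\Big).$$
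These functions are multiplicative, and $\psi$ is multiplicative on direct products of groups of coprime orders. We use the next lemma freely.

**Lemma 2.1.**

1. *$\psi(p^a)=(p^{2a+1}+1)/(p+1)$. Hence $\delta(p^a)$ decreases strictly with $a$, from $1$ to the limit $p/(p+1)$, and $\delta(n)>1/\rho(n)$ for $n>1$.*
2. *$\lambda(n)\ge\varphi(n)$, and $\lambda(d)<\lambda(n)$ for every proper divisor $d$ of $n$.*
3. *$\psi(p^{a-1})/\psi(p^a)$ decreases strictly with $a\geq1$ and is at most $\frac13$.*
4. *$\lambda(G)\le\lambda(|G|)$ for every group $G$.*

*Proof.* Part (1) follows from $\psi(p^a)=\sum_{j\le a}p^j\varphi(p^j)$. The generators of $C_n$ contribute $n\varphi(n)$ to $\psi(n)$, and $\lambda(p^a)=(p^{a+1}+p^{-a})/(p+1)$ increases with $a$. This gives (2). The ratio in (3) is $(p^{2a-1}+1)/(p^{2a+1}+1)$, which decreases from $1/(p^2-p+1)$. Part (4) is proved in [1]. ∎

The following coset computation extends [10, Lemma 2.2].

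**Lemma 2.2.** *Let $G=K\rtimes H$ with $(|K|,|H|)=1$. Then*
$$\lambda(G)=\frac1{|H|}\sum_{y\in H}o(y)\,\lambda(C_K(y)).$$
*If $K$ is cyclic, then $C_K(y)$ is a Hall subgroup of $K$ for every $y\in H$.*

*Proof.* Each $x\in Ky$ is uniquely a product $cy'$ of commuting elements such that $o(c)$ divides $|K|$ and $o(y')$ divides $|H|$. Here $c\in K$ and $y'\in Ky$. By the Schur–Zassenhaus theorem in $K\langle y\rangle$, the element $y'$ is $K$-conjugate to $y$. Thus $Ky$ is a disjoint union of conjugates of the set $C_K(y)y$, and $\lambda(Ky)=o(y)\lambda(C_K(y))$. Averaging over $y$ gives the formula.

If $K$ is cyclic, each Sylow subgroup $P=C_P(y)\times[P,y]$ of $K$ is indecomposable. Hence $C_P(y)$ is $1$ or $P$. ∎

The case of $p$-groups is known (see [16]). We include the short argument.

**Lemma 2.3.** *Let $a\ge2$.*

1. *We have $\frac1p<\mu(p^a)<\frac1{p-1}$ and $\lambda(p^{a-1})<\mu(p^a)\lambda(p^a)$.*
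2. *If $P$ is non-cyclic of order $p^a$, then $\psi'(P)\le\mu(p^a)$, with equality exactly when $P\in\mathcal E(p^a)$.*

*Proof.* For $p^a=8$, use $\psi(4)=11$, $\psi(8)=43$ and the values $27,23,19,15$ of $\psi$ on $Q_8$, $C_4\times C_2$, $D_8$, $C_2^3$.

Let $p^a\ne8$. The bounds for $\mu$ follow from $p(p^3-p^2+1)>1$ and $(p-1)(p^3-p^2+1)<p^{2a}$. Each group in $\mathcal E(p^a)$ has exactly $p^{j+1}$ solutions of $x^{p^j}=1$ for $1\le j\le a-1$. Its sum of element orders is therefore
$$p\,\psi(p^{a-1})+(p-1)^2=\mu(p^a)\psi(p^a).$$
This completes (1).

It remains to show that $\lambda(P)<\lambda(p^{a-1})$ for the other non-cyclic groups $P$. If $P$ has no cyclic maximal subgroup, then $\lambda(P)\le p^{a-2}<\lambda(p^{a-1})$. Otherwise, by [21, 5.3.4], $P$ is a dihedral, semidihedral or generalized quaternion $2$-group with $a\ge4$. The elements outside its cyclic maximal subgroup have order at most $4$, and $4<\lambda(8)\le\lambda(2^{a-1})$. ∎

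In the last part of the next proof, the passage from a large cyclic subgroup to a normal Sylow subgroup follows [1] and [10].

**Proposition 2.4.** *Let $G$ have order $n$ and a non-cyclic Sylow subgroup. Let $p$ be the least prime for which a Sylow $p$-subgroup is non-cyclic. Then $\psi'(G)\le\mu(n_p)$, with equality if and only if $G\cong P\times C_{n/n_p}$ with $P\in\mathcal E(n_p)$.*

*Proof.* Write $\mu=\mu(n_p)$. The stated groups give equality by Lemma 2.3. For the rest we use induction on $n$. Let $q$ and $\ell$ be the least and the greatest prime divisor of $n$. By Lemma 2.3 we may suppose that $q<\ell$.

Suppose first that $q<p$. A Sylow $q$-subgroup $Q$ is cyclic, so $G=K\rtimes Q$ by Burnside's theorem [21, 10.1.9]. Let $y\in Q$ and $U=C_K(y)$. If $p\nmid[K:U]$, induction gives
$$\lambda(U)\le\mu\lambda(|U|)\le\mu\lambda(|K|).$$
If $p\mid[K:U]$, then Lemmas 2.1 and 2.3(1) give
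$$\lambda(U)\le\lambda(|K|/p)<\mu\lambda(|K|).$$
By Lemma 2.2, $\lambda(G)\le\mu\lambda(Q)\lambda(|K|)=\mu\lambda(n)$. Equality forces $C_K(y)=K$ for all $y\in Q$, and also $\psi'(K)=\mu$. Then $G=K\times Q$ has the stated form by induction.

Now suppose that $q=p$ and $\psi'(G)\ge\mu$. Let $C$ be a cyclic subgroup of index $k=i(G)$. Then $n/k\ge\lambda(G)>n/(p\rho(n))$, so
$$k<p\rho(n)\le p\prod_{j=p}^{\ell}\frac{j+1}j=\ell+1.$$
Since $C$ contains no Sylow $p$-subgroup, $p$ divides $k$. Hence $k<\ell$. So $C$ contains a Sylow $\ell$-subgroup $L$, and $[G:N_G(L)]<\ell$ shows that $L$ is normal.

Write $G=L\rtimes H$. By Lemma 2.2, $\psi'(G)\le\psi'(H)$, with equality only if $H$ centralizes $L$. By induction $\psi'(H)\le\mu$. Thus equality holds throughout, and $G=L\times H$ has the stated form. ∎

**Proposition 2.5.** *Let $G$ be a non-cyclic group of order $n$ with cyclic Sylow subgroups. Then there are prime divisors $r,p$ of $n$ with $r\mid p-1$ such that $\psi'(G)\le\beta(n_r,n_p)$, with equality only if $G\cong F(n_r,n_p)\times C_{n/(n_rn_p)}$. Moreover, $\psi'(F(r^a,p^b))=\beta(r^a,p^b)$ always holds.*

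*Proof.* By [21, 10.1.10], $G=K\rtimes H$ with $K$ and $H$ cyclic of coprime orders. Some Sylow $r$-subgroup $R$ of $H$ acts non-trivially on some Sylow $p$-subgroup $P$ of $K$, and then $r\mid p-1$. Let $H_0$ be the subgroup of index $r$ in $H$, and put
$$u=\frac{\psi(H_0)}{\psi(H)}=\frac{\psi(n_r/r)}{\psi(n_r)}.$$

For $y\in H_0$ we have $\lambda(C_K(y))\le\lambda(K)$. For $y\in H\setminus H_0$ we have $R\le\langle y\rangle$, so $C_P(y)=1$ and $\lambda(C_K(y))\le\lambda(K)/\lambda(P)$. Lemma 2.2 now yields
$$\psi'(G)\le u+\frac{1-u}{\lambda(P)}=\beta(n_r,n_p).$$

Equality holds exactly when $H_0$ centralizes $K$ and $H$ centralizes the Hall $p'$-subgroup of $K$. In that case $PR\cong F(n_r,n_p)$, and $G$ is the direct product of $PR$ and a cyclic group. Both conditions hold in $F(r^a,p^b)$ itself. ∎

We turn to the tools for Theorems 3, 4 and 5.

**Proposition 2.6** (Lucchini; see [15, Theorem 2.20]). *If $C$ is a cyclic subgroup of index $k>1$ in $G$, then the core of $C$ has index at most $k(k-1)$ in $G$.*

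Let $D(G)$ be the product of those primes $p$ for which a Sylow $p$-subgroup of $G$ is non-cyclic or non-normal.

**Proposition 2.7.** *If $k=i(G)\ge2$, then $D(G)\le k(k-1)$ and*
$$\psi'(G)<\frac{\rho(D(G))}k.$$

*Proof.* If $Z$ is a cyclic normal subgroup of $G$, then $D(G)$ divides $[G:Z]$. So the first claim follows from Proposition 2.6.

Let $n=|G|$, and let $N$ be the product of the cyclic normal Sylow subgroups of $G$. Write $G=N\rtimes H$. Then $H\ne1$, and $|H|$ has the same prime divisors as $D(G)$.

Let $y\in H$ and $t=[N:C_N(y)]$. As $C_N(y)$ is a Hall subgroup of $N$, the automorphism of $N$ induced by $y$ has order at most $\varphi(t)$. Hence $N\times C_{\langle y\rangle}(N)$ is cyclic of order at least $|N|o(y)/\varphi(t)$. This order is at most $n/k$, so
$$o(y)\lambda(C_N(y))=o(y)\frac{\lambda(N)}{\lambda(t)}\le\frac nk\,\delta(|N|)\frac{\varphi(t)}{\lambda(t)}\le\frac nk\,\delta(|N|).$$
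By Lemma 2.2, $\lambda(G)\le n\delta(|N|)/k$. Dividing by $\lambda(n)=n\delta(|N|)\delta(|H|)$ gives
$$\psi'(G)\le\frac1{k\,\delta(|H|)}<\frac{\rho(D(G))}k.\qquad ∎$$

For Theorem 4 we must replace $k(k-1)$ by $k^{1+\varepsilon}$, after discarding a few primes. Call a set $\mathcal P$ of primes *sparse* if its members are at least $5$ and $r\nmid p^2-1$ for all $r,p\in\mathcal P$. Given such a set, let $w(m)$ be the product of the primes in $\mathcal P$ that divide $m$.

**Lemma 2.8.** *There is an absolute constant $A$ such that $w(|S|)\,o(x)\le A|S|$ for every sparse set, every non-abelian simple group $S$ and every $x\in S$.*

*Proof.* We use the classification, and we may ignore finitely many groups. If $S$ is alternating of degree $d$, then $w(|S|)\le\prod_{p\le d}p\le4^d$ and $o(x)\le2^d$, which suffices.

Let $S$ be of Lie type in characteristic $p$. Suppose that the corresponding algebraic group has rank $l$ and $\nu$ positive roots, so that $\nu\ge l(l+1)/2$. We use the following standard facts (see [6, 7]).

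- We have $|S|_p=q^\nu$, where $q$ is a power of $p$, or $p\le3$ and $q$ is an odd power of $\sqrt p$.
- Every $p'$-element lies in a maximal torus, and so has order at most $(q+1)^l$.
- The adjoint representation embeds $S$ in $GL_{2\nu+l}(\overline{\mathbb F}_p)$, so every $p$-element has order less than $p(2\nu+l)$.
- If $p\ge5$, then $(p^2-1)/2$ divides $|S|$.

We claim that $w(|S|)\le|S|/q^\nu$. This is clear if $p\notin\mathcal P$. If $p\in\mathcal P$, then $w(|S|)/p$ and $(p^2-1)/2$ are coprime divisors of $|S|/q^\nu$, and $(p^2-1)/2\ge p$. The claim follows.

It remains to bound $o(x)/q^\nu$. If $l=1$, then $S\cong PSL_2(q)$ and $o(x)\le q+1$. If $l\ge2$, then $\nu\ge l+1$. Using $p\le2q$ and $q\ge\sqrt2$, we get
$$\frac{o(x)}{q^\nu}\le6\nu\,2^l\,q^{\,l+1-\nu}\le6\nu\,2^{(3l+1-\nu)/2}.$$
This is bounded because $l<\sqrt{2\nu}$. ∎

**Proposition 2.9.** *For each $\varepsilon>0$ there is a number $z$ with the following property. If $\mathcal P$ is a sparse set of primes larger than $z$, then $w(D(G))\le i(G)^{1+\varepsilon}$ for every group $G$.*

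*Proof.* Let $C$ be a cyclic subgroup of index $k=i(G)$, and fix a chief series of $G$. For a factor $V=X/Y$ of the series put $V_0=(C\cap X)Y/Y$ and $k_V=[V:V_0]$. Then $V_0$ is cyclic, $C$ centralizes $V_0$, and $k=\prod_Vk_V$.

We attach primes to each $V$ as follows.

- If $V$ is non-abelian, attach all prime divisors of $|\mathrm{Aut}(V)|$.
- If $V$ is a $p$-group, attach $p$ when $k_V>1$. Also attach each prime $r\ne p$ such that the Sylow $r$-subgroup of $C$ acts non-trivially on $V$.

Suppose that $r$ is attached to no factor. Then $r\nmid k$, so the Sylow $r$-subgroup $R$ of $C$ is a Sylow subgroup of $G$. It centralizes the non-abelian factors and the abelian $r'$-factors. It also centralizes the $r$-factors, since for these $V=V_0$. Hence $R$ lies in the Fitting subgroup and is normal in $G$.

So every prime divisor of $D(G)$ is attached to some factor. If $d_V$ denotes the product of the primes of $\mathcal P$ attached to $V$, it follows that $w(D(G))\le\prod_Vd_V$.

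*Let $V$ be a $p$-group*, and let $T$ be the Hall $p'$-subgroup of $C$. By Maschke's theorem,
$$V=C_V(T)\times W_1\times\dots\times W_s,$$
with the $W_j$ non-trivial irreducible $T$-modules. Since $V_0\le C_V(T)$, we have $\prod_j|W_j|\le k_V$. As $T$ is cyclic, each attached prime $r\ne p$ divides some $|W_j|-1$. Thus $d_V\le k_V$ if $s=0$ or $p\notin\mathcal P$. Otherwise no prime of $\mathcal P$ divides $p-1$, and
$$d_V\le p\prod_{j=1}^s\frac{|W_j|-1}{p-1}\le2k_V.$$

*Let $V\cong S^t$ with $S$ non-abelian simple.* Then
$$d_V\le w(|S|)\,w(t!)\,|\mathrm{Out}(S)|.$$
If $t=1$, then $w(|S|)\le Ak_V$ by Lemma 2.8, and $|S|\le k_V^2$ by Proposition 2.6. If $t\ge2$, then $k_V\ge|S|^{t-1}$, because $|V_0|$ divides $|S|$. Also $w(t!)=1$ for $t\le4$, and $w(t!)\le4^t\le|S|^{t-2}$ for $t\ge5$. So $w(|S|)w(t!)\le k_V$ when $t\geq2$. The classification gives $|\mathrm{Out}(S)|=O(\log|S|)$ (see the tables in [7]). Hence $d_V=O(k_V\log k_V)$ in both cases.

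We have shown that $d_V\le A'k_V\log(2k_V)$ for all $V$, with $A'$ absolute. So there is $k_0=k_0(\varepsilon)$ such that $d_V\le k_V^{1+\varepsilon}$ whenever $k_V\ge k_0$. Take $z=A'k_0\log(2k_0)$. If $k_V<k_0$, then $d_V\le z$, which forces $d_V=1$. Multiplying over all $V$ proves the proposition. ∎

Besides the prime number theorem, we need two facts about primes.

**Proposition 2.10.**

1. (Mertens' formula with error term; see [22].) *As $y\to\infty$, $\prod_{p\le y}(1+1/p)=\kappa\log y+o(1)$.*
2. (Brun's sieve; see [9].) *For a fixed integer $a\ge1$, the number of primes $r\le y$ such that $ar+1$ or $ar-1$ is prime is $O(y/\log^2y)$.*

## 3. Proofs of the main results

*Proof of Theorem 1.* If all Sylow subgroups of $G$ are cyclic, apply Proposition 2.5. Otherwise let $p$ be as in Proposition 2.4. Then $p\ge s$, and if $p>s$ we have
$$\psi'(G)\le\mu(n_p)<\frac1{p-1}\le\frac1s<\mu(n_s).$$
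The inequality $\psi'(G)\le B(n)$ and its equality cases therefore follow from Propositions 2.4 and 2.5.

To bound $B(n)$, note that $\mu(p^a)<\frac12$ for odd $p$ and that $\frac{27}{43}<\frac7{11}$. For $a\ne3$ we have $\mu(2^a)=\frac{4^a+5}{2\cdot4^a+1}\le\frac7{11}$. Finally, $\lambda(p^b)\ge\frac73$ for odd $p$, so
$$\beta(r^a,p^b)\le1-\frac23\cdot\frac47=\frac{13}{21}<\frac7{11}.\qquad ∎$$

*Proof of Corollary 2.* For $p\mid m$ we have $\beta(2,n_p)=\frac13+\frac{2n_p}{3\psi(n_p)}$. By Lemma 2.1(3), $\beta(n_r,n_p)\le\beta(2,n_p)$ for every admissible $r$. If $s\ge5$, then $\mu(n_s)<\frac14$. If $s=3$ and $n_3=3^b$, then $b\ge2$ and
$$\mu(3^b)-\frac13=\frac{56}{3(3^{2b+1}+1)}<\frac{8\cdot3^b}{3(3^{2b+1}+1)}=\beta(2,3^b)-\frac13.\qquad ∎$$

*Proof of Theorem 3.* A cyclic subgroup of index $k$ gives
$$\psi(G)>\psi(n/k)=\delta(n/k)\frac{n^2}{k^2}\ge\frac{\psi(n)}{k^2}.$$
By Proposition 2.7, $D(G)$ has at most $t$ prime divisors. Hence $\rho(D(G))\le\rho(p_1\cdots p_t)$, and the same proposition gives the upper bound. ∎

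*Proof of Theorem 4.* Fix $0<\varepsilon<1$ and put $x=\log k$. All error terms may depend on $\varepsilon$.

*Upper bound.* Let $i(G)=k$. Let $\mathcal P$ be the set of primes $r\in[\varepsilon x,x/\varepsilon]$ such that none of the numbers $ar\pm1$ with $1\le a\le2/\varepsilon^2$ is prime. For large $k$ this set is sparse and Proposition 2.9 applies to it. So at most $(1+\varepsilon)x/\log(\varepsilon x)$ of its members divide $D(G)$.

By Proposition 2.10(2), only $O(x/\log^2x)$ primes of $[\varepsilon x,x/\varepsilon]$ lie outside $\mathcal P$. Counting also the primes below $\varepsilon x$, we see that $D(G)$ has at most
$$(1+2\varepsilon+o(1))\frac x{\log x}$$
prime divisors up to $x/\varepsilon$. For large $k$ this is less than the number of primes up to $(1+3\varepsilon)x$. By Proposition 2.10(1), these divisors contribute a factor of at most $\kappa(\log x+3\varepsilon)+o(1)$ to $\rho(D(G))$.

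Since $D(G)<k^2$, it has at most $2x/\log x$ prime divisors above $x/\varepsilon$. They contribute a factor of at most $\exp(2\varepsilon/\log x)$. Proposition 2.7 now gives, uniformly in $G$,
$$k\,\psi'(G)\le\kappa\log\log k+5\kappa\varepsilon+o(1).$$
The function $(\kappa\log\log k+6\kappa\varepsilon)/k$ is eventually decreasing. It is therefore an upper bound for $c(k)$ when $k$ is large.

*Lower bound.* For $j=\prod_{p\mid j}p^{e_p}$, let $E_j$ be the direct product of the elementary abelian groups of orders $p^{e_p+1}$, for $p\mid j$. Then $i(E_j)=j$ and
$$j\,\psi'(E_j)=\prod_{p\mid j}\frac{p^{e_p}(p+1)(p^{e_p+2}-p+1)}{p^{2e_p+3}+1}\ge\prod_{p\mid j}\Big(1+\frac1p\Big)\Big(1-\frac1{p^{e_p+1}}\Big).$$
The contribution of each prime to the last product is at least $1$.

Put $y=(1-\varepsilon)x$ and $L=\mathrm{lcm}(1,2,\dots,\lfloor y\rfloor)$, so that $L=k^{1-\varepsilon+o(1)}$. Let $j$ be the least multiple of $L$ with $j\ge k$. Then $j/k=1+O(k^{-\varepsilon/2})$. For $p\le y$ we have $p^{e_p+1}\ge\max(y,p^2)$, whence $\sum_{p\le y}p^{-e_p-1}=O(y^{-1/2})$. Therefore
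$$k\,c(k)\ge k\,\psi'(E_j)\ge\big(1-O(y^{-1/2})\big)\prod_{p\le y}\Big(1+\frac1p\Big)=\kappa\log\log k+\kappa\log(1-\varepsilon)+o(1).$$
As $\varepsilon$ is arbitrary, the theorem follows. ∎

*Proof of Theorem 5 and Corollary 6.* Consider the sets
$$I=\{0\}\cup\Big\{\frac1m:m\ge1\Big\},\qquad J=\{0\}\cup\Big\{\frac1{\lambda(t)}:t\ge1\Big\},\qquad \Delta_p=\Big\{\frac p{p+1}\Big\}\cup\{\delta(p^e):e\ge0\}.$$
By Lemma 2.1, each is a convergent sequence of rational numbers together with its rational limit.

Suppose that $G$ has order $n$ and a cyclic normal subgroup $Z$ of index $h$. Let $N$ be the Hall subgroup of $Z$ for the primes not dividing $h$. Write $G=N\rtimes H$ and $Z_0=Z\cap H$, so that $[H:Z_0]=h$. For a coset $X=yZ_0$ in $H$, the index $t_X=[N:C_N(y)]$ depends only on $X$. Lemma 2.2 gives
$$\psi'(G)=\frac1h\sum_{X\in H/Z_0}\frac1{\lambda(t_X)}\cdot\frac{\lambda(X)}{\lambda(|H|)}.\tag{3.1}$$

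Let $X=yZ_0$ have order $d$ in $H/Z_0$. For $z\in Z_0$ we have $o(yz)=d\cdot o((yz)^d)$ and $(yz)^d=y^d\theta(z)$, where $\theta(z)=z^{y^{d-1}}\cdots z^yz$ defines an endomorphism of $Z_0$. Hence $\lambda(X)=d\lambda(Y)$, where $Y=y^d\theta(Z_0)$.

The set $Y$ is a coset in the cyclic group $Z_0$. It is the direct product of its $p$-components $Y_p$, for $p\mid h$, and $\lambda(Y)=\prod_p\lambda(Y_p)$. A coset in a cyclic $p$-group is either a subgroup or a set of elements of equal order. So if $p^{b_p}$ is the largest order in $Y_p$, then $\lambda(Y_p)=p^{b_p}\delta(p^{e_p})$ with $e_p\in\{0,b_p\}$. Thus
$$\frac{\lambda(X)}{\lambda(|H|)}=\frac1m\prod_{p\mid h}\frac{\delta(p^{e_p})}{\delta(n_p)},\tag{3.2}$$
where $m=|H|/(d\prod_p p^{b_p})$ is a positive integer.

By (3.1) and (3.2), $\psi'(G)$ lies in the image $K_h$ of the compact space
$$\Omega_h=\Big(I\times J\times\prod_{p\mid h}(\Delta_p\times\Delta_p)\Big)^h$$
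under a continuous map $f_h$. This map depends only on $h$ and takes only rational values. In particular, $K_h$ is a compact subset of $\mathbb Q$.

Write $\Omega^{(j)}$ for the $j$-th derived set of a space $\Omega$. A product of $s$ convergent sequences with their limits has empty $(s+1)$-th derived set. Compactness gives $K_h^{(j)}\subseteq f_h(\Omega_h^{(j)})$, by induction on $j$. Hence $K_h^{(j)}$ is empty for large $j$.

Let $\eta>0$. Since $\rho(m)\le\sum_{d\le m}1/d\le1+\log m$, Proposition 2.7 shows that $i(G)$ is bounded on the groups with $\psi'(G)>\eta$. By Proposition 2.6, these groups have cyclic normal subgroups of bounded index. So $\overline\Psi\cap(\eta,1]$ lies in a finite union of sets $K_h$. It follows that
$$\overline\Psi\subseteq\mathbb Q\qquad\text{and}\qquad\bigcap_{j\ge1}\overline\Psi^{(j)}\subseteq\{0\}.$$
The first inclusion proves Corollary 6 and shows that $\Psi$ is nowhere dense.

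For distinct primes $p_1,\dots,p_j$, the set $\Psi$ contains all products $\mu(p_1^{a_1})\cdots\mu(p_j^{a_j})$. Moreover, $\mu(p^a)>1/p$ and $\mu(p^a)\to1/p$ as $a\to\infty$. Letting the exponents tend to infinity one at a time, we find that $1/(p_1\cdots p_j)\in\overline\Psi^{(j)}$. So every finite derived set is non-empty, and compactness gives $\overline\Psi^{(\omega)}=\{0\}$.

By the theorem of Mazurkiewicz and Sierpiński [19], a countable compact metric space whose $\omega$-th derived set is a single point is homeomorphic to $\omega^\omega+1$. ∎

*Proof of Proposition 7.* Pairing each element with its inverse shows that $\psi(G)$ is always odd. Hence $\frac12\notin\Psi$, while $\mu(2^a)\to\frac12$.

Let $\zeta$ be a primitive cube root of unity, and let $V=\mathbb Z[\zeta]/9\mathbb Z[\zeta]\cong C_9\times C_9$. Form $K=V\rtimes\langle g\rangle$, where $g$ has order $3$ and acts as multiplication by $\zeta$. Since $1+\zeta+\zeta^2=0$, all elements of $K\setminus V$ have order $3$. Thus
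$$\lambda(K)\le\frac23\cdot3+\frac13\cdot9=5.$$

Complex conjugation on $V$, together with $g\mapsto g^{-1}$, defines an automorphism $\tau$ of $K$ of order $2$. Its fixed subgroup is $\mathbb Z/9\mathbb Z$, so $\lambda(C_K(\tau))=\frac{61}9>\lambda(K)$.

For $a\ge1$ let $G_a=K\rtimes C_{2^a}$, with a generator acting as $\tau$, and put $u_a=\psi(2^{a-1})/\psi(2^a)$. By Lemma 2.2,
$$\psi'(G_a)=\frac{u_a\lambda(K)+(1-u_a)\frac{61}9}{\lambda(3^5)}.$$
Since $u_a$ is strictly decreasing, $\psi'(G_a)$ is strictly increasing. ∎
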